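\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\makeatletter\let\c@equation=\c@theorem\makeatother
\numberwithin{equation}{section}

\newcommand{\co}{\colon\thinspace}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Tel}{\operatorname{Tel}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\bS}{\mathbb S}
\newcommand{\cS}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\rT}{\widetilde T}
\newcommand{\xl}{\xleftarrow}
\newcommand{\xr}{\xrightarrow}

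\begin{document}

\title{Spectra that are Thom spectra at finite chromatic height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a spectrum is $L_n^f$-equivalent to a shifted Thom spectrum if and only if its rationalization is bounded below, and that at heights $1,\dots,n$ the Thom spectrum functor has a section which respects non-unital multiplicative structures. At the prime $2$ the Thom spectra can be taken to represent bordism theories of PL manifolds.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we determine, up to suspension, which spectra are Thom spectra when finitely many chromatic heights are taken into account. Let $F$ be the monoid of self-equivalences of the sphere spectrum $\bS$. A map $\xi\co X\to BF$ classifies a stable spherical fibration of virtual dimension zero and has an associated Thom spectrum $T(\xi)$. Schlichtkrull \cite{Sch} constructed a model of the functor $T$ that is symmetric monoidal, preserves colimits, and carries operad actions on spaces to operad actions on spectra. To apply such a theory to a given spectrum one must know that it lies in the image of $T$.

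Mahowald \cite{Mah1} showed that $H\mathbb Z/2$ does. For its analogues at positive height the results are negative. The spectra $ko$ and $ku$ are not Thom spectra, by work of Mahowald \cite{Mah2} and Rudyak \cite{Ru}; see also \cite{AHL}. Under multiplicative hypotheses on $\xi$, the same was proved for $\tmf$ by Chatham \cite{Ch} and for forms of $BP\langle n\rangle$ by Devalapurkar \cite{De} and Angelini-Knoll and Chaminadour \cite{AKC}. We shall see that after chromatic localization, and up to suspension, the only obstruction left is the evident rational one.

\subsection{Realization at finite height}
For a prime $p$ and $m\geq 1$, let $\Tel_p(m)$ be the telescope of a $v_m$-self map of a finite spectrum of type $m$. A map is an \emph{$L_n^f$-equivalence at $p$} if it induces isomorphisms in rational homology and in $\Tel_p(m)$-homology for $1\leq m\leq n$. Such a map is in particular an $E(n)$-equivalence.

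\begin{theorem}\label{realizationtheorem}
Let $n\geq 1$ and let $Y$ be a spectrum with $\pi_iY\otimes\mathbb Q=0$ for $i<n$. Then there are a connected space $X$, a map $\xi\co X\to BF$, and a map of spectra
\[
\phi\co T(\xi)\to Y
\]
that is an $L_n^f$-equivalence at every prime. If $\pi_*Y$ is countable and each $\pi_iY\otimes \mathbb Q$ is finite dimensional, then $X$ may be chosen of finite type. The same statements hold with $BPL$ in place of $BF$ if only the prime $2$ is considered.
\end{theorem}

The Thom spectrum of a map $X\to BPL$ represents the bordism theory of PL manifolds whose stable normal bundle is lifted to $X$, see \cite{Wi}. Thus at the prime $2$ the theorem realizes $Y$ by a bordism theory of manifolds without singularities. Since Thom spectra are connective, we get the following classification.

\begin{corollary}
Let $n\geq 1$. A spectrum is $L_n^f$-equivalent to $\Sigma^{-k}T(\xi)$ for some $k$ and some $\xi$ if and only if its rationalization is bounded below.\qed
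\end{corollary}

The closest earlier result is the theorem of Bousfield \cite{Bo2} that, for a single height $m$, every spectrum is naturally $\Tel_p(m)$-equivalent to a suspension spectrum; see also \cite{Ku}, Section 6. That theorem does not extend to two heights. Indeed, Bousfield \cite{Bo1} also proved that a $K(2)$-acyclic space is $K(1)$-acyclic, so no suspension spectrum is $L_2^f$-equivalent to $K(1)$. At odd primes the same applies to the Thom spectrum of any real vector bundle, since up to a shift it has the Morava $K$-homology of the Thom space of the determinant line bundle. Theorem \ref{realizationtheorem} says that spherical fibrations realize the individual chromatic layers together with all possible ways of gluing them.

\subsection{Spectra of bounded height}
When $Y$ has nothing above height $n$, the Thom spectrum can be made to agree with it at every height.

\begin{theorem}\label{boundedtheorem}
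In Theorem \ref{realizationtheorem}, suppose in addition that for each prime $p$ under consideration the fibre of $Y_{(p)}\to L_n^fY_{(p)}$ is bounded above. Then $\phi$ may be chosen to be also a $\Tel_p(m)$-equivalence for all these $p$ and all $m>n$.
\end{theorem}

\begin{example}
By Mahowald and Rezk \cite{MR}, Theorem 8.2, the additional hypothesis holds at $p$ if the $p$-completion of $Y$ is an fp-spectrum of type at most $n$. The theorem therefore applies to $\Sigma ko$, $\Sigma ku$, $\Sigma^nBP\langle n\rangle$, and, by \cite{Mat}, to $\Sigma^2\tmf$. For instance, there is a space $X$ of finite type over $BF$ and a map
\[
T(\xi)\to\Sigma^2\tmf
\]
that induces isomorphisms in rational homology and in every Morava $K$-theory of finite height at every prime. The theorem also applies to $K(n)$. Taking disjoint unions, we see that any set of positive heights is the set on which the Morava $K$-homology of some Thom spectrum is non-zero.
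\end{example}

\subsection{Multiplicative realization}
Write $\cS$ and $\Sp$ for the $\infty$-categories of spaces and spectra. Fix $n\geq 1$ and let $L$ be localization with respect to the wedge of the spectra $\Tel_p(m)$ for all primes $p$ and $1\leq m\leq n$. Our next result is a converse, after applying $L$, to the multiplicative theorems of \cite{Sch}.

\begin{theorem}\label{monoidaltheorem}
There is a non-unital lax symmetric monoidal functor
\[
\Theta\co \Sp\to \cS/BF
\]
and an equivalence $LT\Theta\simeq L$ of non-unital lax symmetric monoidal functors. The same holds with $BPL$ in place of $BF$ if $L$ is formed using only the prime $2$.
\end{theorem}

Thus every algebra in spectra over an operad without nullary operations is, functorially and up to $L$-equivalence, the Thom spectrum of an algebra over the same operad. For unital rings this takes the following form.

\begin{corollary}\label{ringcorollary}
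Let $1\leq k\leq\infty$ and let $R$ be an $E_k$ ring spectrum. There is a map of $E_k$ spaces $\xi\co X\to BF$, natural in $R$, and a natural equivalence of $E_k$ ring spectra $LT(\xi)\simeq L\bS\times LR$.
\end{corollary}

The $E_k$ space $X$ is not grouplike. The corollary applies, for example, to the Lubin--Tate spectra with their actions of the Morava stabilizer groups.

\subsection{Application to zeroth spaces}
The Bousfield--Kuhn functor recovers the $\Tel_p(m)$-localization of a spectrum from its zeroth space, see \cite{Ku}. If the zeroth space is equipped with the action of $F$, one can treat a range of heights at once. Let $\Omega^\infty_FY$ denote the based space $\Map(\bS,Y)$ with $F$ acting on $\bS$.

\begin{theorem}\label{zerothspacetheorem}
There is a functor $\Phi$ from based $F$-spaces to spectra and a natural equivalence $\Phi(\Omega^\infty_FY)\simeq Y$ for $L$-local spectra $Y$.
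\end{theorem}

\subsection{The method and its limits}
A map of spherical fibrations consists of a map of base spaces and an identification of fibrations. The second datum lets any stable cohomotopy class of a connected space be realized, after one suspension, by a map of spaces over $BF$. This is the mechanism behind Mahowald's description of Thom spectra over suspensions \cite{Mah1}. We apply it to highly suspended spaces that model the sphere at a single height, which we build by the zig-zag construction of Bousfield and Kuhn. The main new step is to combine these maps for the heights $1,\dots,n$ by a pushout-product and to observe that the source of the result is still a high suspension. This shows that, over $BF$ and at these heights, $S^n$ is an $(n+1)$-fold suspension. All the theorems follow from this fact.

Each height costs one suspension coordinate, and we do not know whether an arbitrary spectrum can be realized at all heights simultaneously. Nor do we know whether $BO$ can replace $BPL$ at the prime $2$. We make no claim about the mod $p$ homology of the Thom spectra that we construct.

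\subsection{Organization of the paper}
Section \ref{preliminariessection} sets up Thom spectra of retractive spaces. The maps that model the sphere at a single height are constructed in Section \ref{periodicsection} and are combined in Section \ref{desuspensionsection}, where the key result is Proposition \ref{desuspensionprop}. We prove Theorems \ref{realizationtheorem} and \ref{boundedtheorem} in Section \ref{realizationsection}, and Theorems \ref{monoidaltheorem} and \ref{zerothspacetheorem} in Section \ref{monoidalsection}.

\subsection{Notation and conventions}
We use the language of $\infty$-categories, so all colimits are homotopy colimits. To treat the two cases of the theorems together, we let $(B,\cP)$ denote either $BF$ with the set of all primes or $BPL$ with the set $\{2\}$. We put $\Tel(0)=H\mathbb Q$ and $\Tel(m)=\bigvee_{p\in\cP}\Tel_p(m)$ for $m\geq 1$. The cofibre of a map $w$ is written $Cw$. Recall that $L_n^f$ is smashing and that its acyclic $p$-local spectra are generated under colimits by the finite spectra of type greater than $n$, see \cite{Mi}.

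\section{Preliminaries on Thom spectra of retractive spaces}\label{preliminariessection}
The maps $BO\to BPL\to BF$ are infinite loop maps \cite{BV}. Whitney sum makes $\cS/B$ a presentably symmetric monoidal $\infty$-category, with
\[
(X,\xi)\otimes(X',\xi')=(X\times X',\xi\oplus\xi')
\]
and with the base point of $B$ as unit. The functor $T\co\cS/B\to\Sp$ is symmetric monoidal and preserves colimits; see \cite{Sch} for a point-set model and \cite{ABG} for this formulation.

\subsection{Reduced Thom spectra}
Let $\D$ be the $\infty$-category of pointed objects in $\cS/B$. Its objects are the spaces over $B$ with a section, or equivalently the based $\Omega B$-spaces. The forgetful functor $U\co\D\to\cS/B$ has the left adjoint $X\mapsto X_+=X\sqcup B$. By \cite{HA}, Proposition 4.8.2.11, $\D$ inherits a symmetric monoidal product $\wedge$ which preserves colimits in each variable, and $T$ extends to a colimit preserving symmetric monoidal functor
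\[
\rT\co\D\to\Sp,\qquad \rT(X_+)=T(X).
\]
There is also a unique colimit preserving symmetric monoidal functor $\cS_*\to\D$ from based spaces. It takes $K$ to $B\vee K$, and we denote this object again by $K$. Thus $S^0$ is the unit of $\D$, suspension in $\D$ is $S^1\wedge(-)$, and $\rT K=\Sigma^\infty K$. It is essential for us that this functor is not full.

\begin{lemma}\label{reducedlemma}
For $A$ in $\D$, the counit $(UA)_+\to A$ induces a map $T(UA)\to\rT A$ that is a $\Tel(m)$-equivalence for all $m\geq 0$.
\end{lemma}
\begin{proof}
The cofibre sequence $B_+\to (UA)_+\to A$ identifies the fibre of this map with $T(B)$. This ring spectrum receives a ring map from $MO$, so it is a retract of $MO\wedge T(B)$. As $MO$ is a wedge of suspensions of $H\mathbb Z/2$, it is $\Tel(m)$-acyclic.
\end{proof}

We call $A$ \emph{$k$-connective} if $UA$ is obtained from $B$ by attaching cells of dimension at least $k$, and \emph{of finite type} if it can be obtained using finitely many cells in each dimension. These notions behave as they do for based CW complexes. Both are preserved by pushouts, finite type is preserved by $\wedge$, and connectivities add under $\wedge$. Since $B$ is connected and of finite type, $UA$ is connected if $A$ is $1$-connective and has finite type if $A$ does.

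\subsection{Zig-zags}
We shall twice form the colimit $A$ of a diagram
\begin{equation}\label{zigzag}
A_0\xl{l_0} A_0'\xr{r_0} A_1\xl{l_1} A_1'\xr{r_1} A_2\leftarrow\cdots.
\end{equation}
This is the sequential colimit of the finite iterated pushouts. Two consequences will be used. First, maps $A_j\to Z$ that agree up to homotopy on each $A_j'$ extend to a map $A\to Z$. Second, if (\ref{zigzag}) is a diagram of spectra and each $l_j$ is an $E_*$-isomorphism, then the Mayer--Vietoris sequence gives
\begin{equation}\label{zigzaghomology}
E_*A\cong\colim_jE_*A_j,
\end{equation}
where the transition maps are $(r_j)_*(l_j)_*^{-1}$.

\subsection{Gauge transformations}
Let $K$ be a connected based space. To a based map $g\co K\to\Omega B$ we associate the stable map $w(g)\co\Sigma^\infty K\to\bS$ adjoint to the composite
\[
K\xr{g}\Omega B\to F\subset\Omega^\infty\bS\xr{x\mapsto x-1}\Omega^\infty\bS.
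\]
For $B=BF$ this defines a natural bijection $[K,F]\cong[\Sigma^\infty K,\bS]$.

\begin{lemma}\label{gaugelemma}
Let $g\co K\to\Omega B$ be as above.
\begin{itemize}
\item[(i)] There is a map $\hat g\co S^1\wedge K\to S^1$ in $\D$ such that $\rT\hat g\simeq\Sigma w(g)$.
\item[(ii)] There is a map $S^0\to J(g)$ in $\D$, with cofibre $S^1\wedge K$, that $\rT$ takes to the canonical map $\bS\to Cw(g)$.
\end{itemize}
\end{lemma}
\begin{proof}
The endomorphism space of the unit of $\cS/B$ is $\Omega B$, and $T$ maps it to $\Map(\bS,\bS)=\Omega^\infty\bS$ through $F$. Hence $g$ determines a map $g_+\co K_+\to S^0$ in $\D$ such that $\rT g_+$ is adjoint to $K\to\Omega^\infty\bS$. Let $\epsilon\co K_+\to S^0$ be the collapse map. Together with the quotient map $K_+\to K$ it gives the usual splitting of based spaces
\[
S^1\wedge K_+\simeq S^1\vee(S^1\wedge K).
\]
Under the induced splitting $\Sigma^\infty K_+\simeq\bS\vee\Sigma^\infty K$ we have $\rT\epsilon=(1,0)$ and $\rT g_+=(1,w(g))$. For (i), restrict $S^1\wedge g_+$ to the summand $S^1\wedge K$. For (ii), let $J(g)$ be the pushout of $S^0\xl{\epsilon}K_+\xr{g_+}S^0$, with its map from the target of $g_+$.
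\end{proof}

\section{Periodic gauge transformations}\label{periodicsection}
In this section we construct gauge transformations, defined on high suspensions, that model the sphere at one height. The construction is that of Bousfield \cite{Bo2} and Kuhn \cite{Ku}, adapted so as to give a map to $\Omega B$.

\begin{proposition}\label{periodicprop}
Let $m\geq1$ and $r\geq1$. There are a connected based space $W$ of finite type and a based map $g\co S^r\wedge W\to\Omega B$ with the following properties.
\begin{itemize}
\item[(i)] $W=\bigvee_{p\in\cP}W_p$, where $\Sigma^\infty W_p$ is a sequential colimit of finite $p$-torsion spectra of type at least $m$.
\item[(ii)] The map $w(g)$ is a $\Tel(m)$-equivalence.
\end{itemize}
Each $W_p$ may be chosen to have any prescribed connectivity.
\end{proposition}
\begin{proof}
It suffices to construct $W_p$ and a map on $S^r\wedge W_p$ that gives a $\Tel_p(m)$-equivalence. Indeed, $W_p$ is $\Tel_q(m)$-acyclic for $q\neq p$, and the wedge has finite type if the connectivity of $W_p$ tends to infinity with $p$. So fix $p\in\cP$.

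By \cite{Ku}, Proposition 2.6, there is a sequence
\[
D_0\xr{j_0}D_1\xr{j_1}D_2\to\cdots
\]
of finite $p$-torsion spectra of type at least $m$, with compatible maps $\epsilon_k\co D_k\to\bS$, such that $\colim_kD_k\to\bS$ is a $\Tel_p(m)$-equivalence. Here we use that a map from a $p$-torsion spectrum to $\bS_{(p)}$ lifts uniquely to $\bS$. By the periodicity theorem \cite{HS}, each $D_k$ has a $v_m$-self map $v_k\co\Sigma^{d_k}D_k\to D_k$ with $d_k>0$, and any map between such spectra commutes with suitable powers of these self maps. Passing to powers successively, we may assume that $d_k$ divides $d_{k+1}$ and that
\begin{equation}\label{vcommute}
j_k\circ v_k^{d_{k+1}/d_k}\simeq v_{k+1}\circ j_k.
\end{equation}
We omit suspensions from the names of maps. Each $v_k$ is a $\Tel_p(m)$-equivalence, since its cofibre has type greater than $m$.

For fixed $k$ and all large $a$, the Freudenthal theorem shows that $\Sigma^aD_k$ is the suspension spectrum of a finite complex, which we also call $\Sigma^aD_k$, and that $v_k$, $j_k$ and the homotopy (\ref{vcommute}) come from these complexes. We choose the desuspensions compatibly with increasing $a$. For a based space $Z$ we may then define
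\[
v^{-1}[D_k,Z]=\colim_a\,[\Sigma^aD_k,Z],
\]
where $a$ runs through the large multiples of $d_k$ and the transition maps are induced by $v_k$. By (\ref{vcommute}), $j_k$ induces a map $j_k^*\co v^{-1}[D_{k+1},Z]\to v^{-1}[D_k,Z]$.

We claim that
\begin{equation}\label{PLiso}
v^{-1}[D_k,\Omega B]\to v^{-1}[D_k,F]
\end{equation}
is a bijection. There is nothing to prove for $B=BF$. For $B=BPL$ and $p=2$, the exact sequence of a fibration reduces the claim to the vanishing of $v^{-1}[D_k,Z]$ for $Z=F/PL$ and $Z=\Omega(F/PL)$. By Sullivan's theorem (\cite{MM}, Chapter 4), the $4$-connected cover of $F/PL$ is $2$-locally a product of Eilenberg--Mac Lane spaces. So for large $a$ the group $[\Sigma^aD_k,Z]$ is naturally a product of ordinary cohomology groups of $\Sigma^aD_k$. A high power of $v_k$ is zero in ordinary cohomology for degree reasons, and the claim follows.

The stable maps $\epsilon_k\circ v_k^{a/d_k}$ define elements of $v^{-1}[D_k,F]$ that are compatible under the maps $j_k^*$. By (\ref{PLiso}) they lift to compatible elements of $v^{-1}[D_k,\Omega B]$. An equality in a sequential colimit holds at all sufficiently late stages. We can therefore choose, successively, integers $a_0<a_1<\cdots$ with $a_k$ a large multiple of $d_k$, and representatives $g_k\co\Sigma^{a_k}D_k\to\Omega B$ of these elements, such that
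\begin{equation}\label{gkequations}
w(g_k)\simeq\epsilon_k\circ v_k^{a_k/d_k},\qquad
g_{k+1}\circ j_k\simeq g_k\circ v_k^{(a_{k+1}-a_k)/d_k}.
\end{equation}
The second relation is between maps on $\Sigma^{a_{k+1}}D_k$. At each step we are free to enlarge $a_k$. So we may assume that the following maps of spaces are defined,
\[
\Sigma^{a_k-r}D_k\xl{\ v_k^{(a_{k+1}-a_k)/d_k}\ }\Sigma^{a_{k+1}-r}D_k\xr{\ j_k\ }\Sigma^{a_{k+1}-r}D_{k+1},
\]
that all these spaces have the prescribed connectivity, and that their connectivities tend to infinity with $k$.

Let $W_p$ be the colimit of the resulting zig-zag. It has finite type and satisfies (i). By (\ref{gkequations}) the maps $g_k$ extend to a map $g\co S^r\wedge W_p\to\Omega B$. By (\ref{zigzaghomology}), (\ref{vcommute}) and (\ref{gkequations}), the isomorphisms induced by the maps $v_k^{a_k/d_k}$ identify the effect of $w(g)$ in $\Tel_p(m)$-homology with
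\[
\colim_k\Tel_p(m)_*D_k\to\Tel_p(m)_*\bS.
\]
This is an isomorphism, which proves (ii).
\end{proof}

\section{Desuspension of spheres over $B$}\label{desuspensionsection}
The \emph{pushout-product} of two maps $u\co M\to A$ and $u'\co M'\to A'$ in $\D$ is the canonical map
\[
u\mathbin{\square}u'\co (M\wedge A')\cup_{M\wedge M'}(A\wedge M')\to A\wedge A'.
\]
Its cofibre is $Cu\wedge Cu'$. The following lemma is what allows us to combine different heights. Notice that $u$ and $u'$ are not assumed to be suspensions.

\begin{lemma}\label{pushoutproductlemma}
Let $r$ be even and let $u\co S^r\wedge P\to A$ and $u'\co S^r\wedge P'\to A'$ be maps in $\D$. Then the source of $u\mathbin{\square}u'$ is equivalent to $S^r\wedge P''$, where $P''$ is the pushout of the diagram
\[
P\wedge A'\xl{\alpha}S^r\wedge P\wedge P'\xr{\beta}A\wedge P'
\]
in which $\alpha$ is induced by $u'$ and $\beta$ by $u$.
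\end{lemma}
\begin{proof}
After reordering factors, the source of $u\mathbin{\square}u'$ is the pushout of a diagram
\[
S^r\wedge P\wedge A'\leftarrow S^r\wedge S^r\wedge P\wedge P'\to S^r\wedge A\wedge P',
\]
where the first sphere in the middle comes from the source of $u$ and the second from the source of $u'$. The left hand map uses the second sphere and equals $S^r\wedge\alpha$. The right hand map uses the first sphere and equals $(S^r\wedge\beta)\circ(\tau\wedge 1)$, where $\tau$ interchanges the two spheres. Since $r$ is even, $\tau$ is homotopic to the identity. A pushout depends up to equivalence only on the homotopy classes of its two maps, so the source is the pushout of $S^r\wedge\alpha$ and $S^r\wedge\beta$. This is $S^r\wedge P''$.
\end{proof}

\begin{proposition}\label{desuspensionprop}
For each $n\geq1$ there are an integer $c\geq1$, a $1$-connective object $P$ of finite type in $\D$ with $\rT P$ rationally trivial, and a map
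\[
u\co S^{n+c}\wedge P\to S^n
\]
in $\D$ such that $\rT u$ is a $\Tel(m)$-equivalence for $1\leq m\leq n$.
\end{proposition}
\begin{proof}
Choose an even integer $r>n$ and put $c=r-n$. For $1\leq m\leq n$, Proposition \ref{periodicprop} provides a space $W_m$ and a map $g_m\co S^{r-1}\wedge W_m\to\Omega B$ such that $Cw(g_m)$ is $\Tel(m)$-acyclic. Lemma \ref{gaugelemma}(i) turns these into maps
\[
\hat g_m\co S^r\wedge W_m\to S^1
\]
in $\D$. Let $u=\hat g_1\mathbin{\square}\cdots\mathbin{\square}\hat g_n$, a map with target $S^n$. By Lemma \ref{pushoutproductlemma} and induction, the source of $\hat g_1\mathbin{\square}\cdots\mathbin{\square}\hat g_k$ has the form $S^r\wedge P_k$, where $P_1=W_1$ and $P_{k+1}$ is a pushout of the form
\[
P_k\wedge S^1\leftarrow S^r\wedge P_k\wedge W_{k+1}\to S^k\wedge W_{k+1}.
\]
Each $W_m$ is connected, of finite type and rationally acyclic. It follows inductively that $P=P_n$ is $1$-connective and of finite type, and that $\rT P$ is rationally trivial. Since $\rT$ is symmetric monoidal and preserves colimits, the cofibre of $\rT u$ is
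\[
\Sigma^n\,Cw(g_1)\wedge\dots\wedge Cw(g_n).
\]
For $1\leq m\leq n$ its $m$th factor is $\Tel(m)$-acyclic, and hence so is the whole product.
\end{proof}

\section{Realization of spectra}\label{realizationsection}
Fix $c$, $P$ and $u$ as in Proposition \ref{desuspensionprop}, and let $\pi\co\rT P\to\Sigma^{-c}\bS$ be the $(n+c)$-fold desuspension of $\rT u$. It is a $\Tel(m)$-equivalence for $1\leq m\leq n$. We use $P$ as a substitute for the negative sphere $\Sigma^{-c}\bS$. By Lemma \ref{reducedlemma} it suffices, in both theorems of this section, to construct a $1$-connective object $A$ of $\D$ and a map $\rT A\to Y$ with the stated properties. We then let $(X,\xi)$ be $UA$.

\begin{proof}[Proof of Theorem \ref{realizationtheorem}]
We first choose based spaces $Y_j$ for $j\geq0$, maps $\sigma_j\co S^c\wedge Y_j\to Y_{j+1}$, and maps
\[
\kappa_j\co\Sigma^{n-jc}\Sigma^\infty Y_j\to Y
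\]
that are compatible with the $\sigma_j$ and exhibit $Y$ as the colimit of their sources. We require that $\kappa_0$ be a rational equivalence. By the hypothesis on $Y$ we can achieve this by letting $Y_0$ be a wedge of spheres representing a basis of $\pi_{*+n}Y\otimes\mathbb Q$, and putting $Y_j=\Omega^\infty\Sigma^{jc-n}Y$ for $j\geq1$.

Under the finiteness hypotheses of the theorem we choose differently. In this case $Y_0$ has finite type, and $Y$ is obtained from $\Sigma^n\Sigma^\infty Y_0$ by attaching a sequence of cells, one at a time. Each attaching map comes from a map of spaces after finitely many suspensions. We can therefore take each $Y_{j+1}$ to be $S^c\wedge Y_j$ with at most one cell attached, so that all $Y_j$ have finite type.

Now consider the objects
\[
A_j=S^n\wedge P^{\wedge j}\wedge Y_j,\qquad
A_j'=S^n\wedge P^{\wedge(j+1)}\wedge S^c\wedge Y_j
\]
of $\D$. Let $l_j\co A_j'\to A_j$ be obtained by applying $u$ to $S^n$, $S^c$ and the last factor $P$, and let $r_j\co A_j'\to A_{j+1}$ be induced by $\sigma_j$. Let $A$ be the colimit of the zig-zag (\ref{zigzag}). Both $A_j$ and $A_j'$ are $(n+j)$-connective. So $A$ is $1$-connective, and it has finite type if all the $Y_j$ do.

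Define $\phi_j\co\rT A_j\to Y$ to be the composite
\[
S^n\wedge(\rT P)^{\wedge j}\wedge\Sigma^\infty Y_j\xr{\ \pi^{\wedge j}\ }\Sigma^{n-jc}\Sigma^\infty Y_j\xr{\ \kappa_j\ }Y.
\]
Up to a permutation of suspension coordinates, both $\phi_j\circ\rT l_j$ and $\phi_{j+1}\circ\rT r_j$ are given by $\pi^{\wedge(j+1)}$ followed by $\kappa_j$. Hence they agree up to sign. After changing the signs of the $\phi_j$ successively they agree, and we get a map $\phi\co\rT A\to Y$.

Let $1\leq m\leq n$. The maps $\rT l_j$ and $\pi^{\wedge j}$ are $\Tel(m)$-equivalences. By (\ref{zigzaghomology}) the effect of $\phi$ in $\Tel(m)$-homology is therefore identified with the isomorphism
\[
\colim_j\Tel(m)_*(\Sigma^{n-jc}\Sigma^\infty Y_j)\to\Tel(m)_*Y.
\]
Finally, every term of the zig-zag other than $A_0$ has $P$ as a factor, and so has a rationally trivial reduced Thom spectrum. Hence $\rT A_0\to\rT A$ is a rational equivalence. Since $\phi_0=\kappa_0$ is a rational equivalence, so is $\phi$.
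\end{proof}

\begin{proof}[Proof of Theorem \ref{boundedtheorem}]
Let $A$ and $\phi$ be as in the previous proof. For $p\in\cP$ let $C_p$ be the fibre of $Y_{(p)}\to L_n^fY_{(p)}$, and choose $b_p$ such that $\pi_iC_p=0$ for $i>b_p$. For each $m>n$, use Proposition \ref{periodicprop} to choose $g_m\co S^1\wedge W_m\to\Omega B$ such that the summand $W_{m,p}$ of $W_m$ is $\max(m,b_p)$-connected for all $p$. With the notation of Lemma \ref{gaugelemma}(ii), put
\[
J=\colim_M\,J(g_{n+1})\wedge\dots\wedge J(g_M),\qquad R=\rT J.
\]
The object $J$ has finite type and comes with a map $S^0\to J$. For $m>n$ the spectrum $R$ has $Cw(g_m)$ as a smash factor, so it is $\Tel(m)$-acyclic.

The cofibre of $\bS\to R$ has an exhaustive increasing filtration with quotients
\[
Cw(g_{n+1})\wedge\dots\wedge Cw(g_{M-1})\wedge\Sigma^2\Sigma^\infty W_M,\qquad M>n.
\]
Let $Z$ be the fibre of $\rT A\to\rT A\wedge R$. The filtration shows that $Z$ is the wedge of its localizations $Z_{(p)}$ for $p\in\cP$, and that $Z_{(p)}$ is $p$-torsion, $L_n^f$-acyclic and $b_p$-connected. Consequently
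\[
[Z,Y]\cong\prod_p[Z_{(p)},Y_{(p)}]\cong\prod_p[Z_{(p)},C_p]=0,
\]
and $\phi$ extends to a map
\[
\phi'\co\rT(A\wedge J)=\rT A\wedge R\to Y.
\]
Since $Z$ is $\Tel(m)$-acyclic for $0\leq m\leq n$, the map $\phi'$ is a $\Tel(m)$-equivalence in this range. For $m>n$ its source is $\Tel(m)$-acyclic. So is its target, because both $L_n^fY_{(p)}$ and the bounded above spectrum $C_p$ are $\Tel_p(m)$-acyclic. The object $A\wedge J$ is $1$-connective and has finite type if $A$ does, so it has all the required properties.
\end{proof}

\section{Realization of multiplicative structures}\label{monoidalsection}
Let $L$ be localization with respect to $\Tel(1)\vee\dots\vee\Tel(n)$, and let $L\Sp$ be the $\infty$-category of $L$-local spectra with the localized smash product. We shall make the construction of Section \ref{realizationsection} coherent by comparing the stabilization and the costabilization of a localization of $\D$. The use of costabilization in connection with the Bousfield--Kuhn functor, for spaces at a single height, is due to Shi \cite{Shi}.

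\subsection{The localized category of retractive spaces}
The functor $L\rT\co\D\to L\Sp$ preserves colimits and is symmetric monoidal. By \cite{HTT}, Propositions 5.5.4.15 and 5.5.4.16, and \cite{HA}, Proposition 2.2.1.9, inverting the maps that it inverts gives a pointed, presentably symmetric monoidal $\infty$-category $\cL$. The localization functor $\lambda\co\D\to\cL$ is symmetric monoidal and has a fully faithful right adjoint $\iota$. Moreover $L\rT\simeq\overline T\lambda$ for a colimit preserving symmetric monoidal functor $\overline T\co\cL\to L\Sp$. We suppress $\lambda$ from the notation for objects. The map $u$ of Proposition \ref{desuspensionprop} is an equivalence in $\cL$.

Let $\mathrm{Pr}^L$ be the $\infty$-category of presentable $\infty$-categories and colimit preserving functors. The inclusion of the stable objects in $\mathrm{Pr}^L$ has a left and a right adjoint, given by
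\[
\mathcal C\mapsto\mathcal C\otimes\Sp\qquad\text{and}\qquad
\mathcal C\mapsto\mathcal C^\flat=\Fun^L(\Sp,\mathcal C).
\]
This holds because the stable objects are the modules over the idempotent algebra $\Sp$, see \cite{HA}, Proposition 4.8.2.18. For pointed $\mathcal C$ we write $\Sigma^\infty\co\mathcal C\to\mathcal C\otimes\Sp$ for the unit, and $\ev\co\mathcal C^\flat\to\mathcal C$ for the counit, which is evaluation at $\bS$. Both are equivalences if $\mathcal C$ is stable.

\begin{proposition}\label{costabilizationprop}
The composite $\cL^\flat\xr{\ev}\cL\xr{\Sigma^\infty}\cL\otimes\Sp$ is an equivalence.
\end{proposition}
\begin{proof}
The $\infty$-category $\Sp$ is the colimit in $\mathrm{Pr}^L$ of the sequence $\cS_*\to\cS_*\to\cdots$ in which each functor is $\Sigma^c$. So a sequence of objects $t_j$ of $\cL$ with equivalences $\Sigma^ct_{j+1}\simeq t_j$ determines a colimit preserving functor $t\co\Sp\to\cL$ with $t(\bS)\simeq t_0$. We take $t_j=S^n\wedge P^{\wedge j}$, with the equivalences provided by $u$. Define $s$ to be the composite
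\[
s\co\cL\otimes\Sp\xr{1\otimes t}\cL\otimes\cL\xr{\wedge}\cL.
\]
As $t(\bS)\simeq S^n$, we have $s\,\Sigma^\infty\simeq\Sigma^n$. It follows that $\Sigma^\infty s\,\Sigma^\infty\simeq\Sigma^n\Sigma^\infty$, and the universal property of $\Sigma^\infty$ then gives $\Sigma^\infty s\simeq\Sigma^n$.

Now apply $(-)^\flat$. The two composites of $(\Sigma^\infty)^\flat$ and $s^\flat$ are the $n$-fold suspension functors of $\cL^\flat$ and $(\cL\otimes\Sp)^\flat$. These $\infty$-categories are stable, so both composites are equivalences. Hence $(\Sigma^\infty)^\flat$ is an equivalence. By naturality of the counit we have $\Sigma^\infty\circ\ev\simeq\ev\circ(\Sigma^\infty)^\flat$, and the evaluation on the right is an equivalence because $\cL\otimes\Sp$ is stable.
\end{proof}

\begin{proposition}\label{sectionprop}
There is a colimit preserving, non-unital symmetric monoidal functor $\theta\co\Sp\to\cL$ with an equivalence $\overline T\theta\simeq L$ of non-unital symmetric monoidal functors.
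\end{proposition}
\begin{proof}
The stable objects of $\mathrm{Pr}^L$ are closed under the tensor product, so their inclusion is a non-unital symmetric monoidal functor. By \cite{HA}, Corollary 7.3.2.7, its right adjoint $(-)^\flat$ is non-unital lax symmetric monoidal, and the adjunction lifts to non-unital commutative algebras. Thus $\cL^\flat$ is a non-unital commutative algebra in $\mathrm{Pr}^L$ and $\ev\co\cL^\flat\to\cL$ is a map of such algebras. The functor $\Sigma^\infty\co\cL\to\cL\otimes\Sp$ is a map of commutative algebras. By Proposition \ref{costabilizationprop} we can form
\[
\sigma=\ev\circ(\Sigma^\infty\circ\ev)^{-1}\co\cL\otimes\Sp\to\cL,
\]
which is a section of $\Sigma^\infty$ in non-unital commutative algebras.

Recall that $\Sp$ is initial among the stable commutative algebras in $\mathrm{Pr}^L$. Let $\eta\co\Sp\to\cL\otimes\Sp$ be the resulting map and put $\theta=\sigma\eta$. Since $L\Sp$ is stable, $\overline T$ factors as $\overline T'\Sigma^\infty$ for a map of commutative algebras $\overline T'\co\cL\otimes\Sp\to L\Sp$, and $\overline T'\eta\simeq L$ by initiality. Therefore
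\[
\overline T\theta\simeq\overline T'\Sigma^\infty\sigma\eta\simeq\overline T'\eta\simeq L
\]
as maps of non-unital commutative algebras.
\end{proof}

\subsection{Proofs of the multiplicative results}

\begin{proof}[Proof of Theorem \ref{monoidaltheorem}]
Define $\Theta=U\iota\theta$. The functors $U$ and $\iota$ are right adjoints of symmetric monoidal functors. So they are lax symmetric monoidal, and the counits of the two adjunctions are monoidal transformations. These counits give monoidal transformations
\[
LTU\iota\to L\rT\iota\simeq\overline T\lambda\iota\to\overline T.
\]
The first is an equivalence by Lemma \ref{reducedlemma}, and the second because $\iota$ is fully faithful. Composing with $\theta$ and using Proposition \ref{sectionprop}, we get $LT\Theta\simeq\overline T\theta\simeq L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ringcorollary}]
Regard $R$ as a non-unital $E_k$ ring spectrum. Then $\Theta(R)$ is a non-unital $E_k$ algebra in $\cS/BF$, and $LT\Theta(R)\simeq LR$ as non-unital $E_k$ algebras. Let $(X,\xi)$ be obtained from $\Theta(R)$ by freely adjoining a unit, so that $X$ is the disjoint union of $\Theta(R)$ and a point. Since $LT$ is symmetric monoidal and preserves colimits, $LT(\xi)$ is obtained by freely adjoining a unit to $LR$. Its underlying object is $L\bS\vee LR$. The augmentation to $L\bS$ and the canonical map to the unital algebra $LR$ define a map of $E_k$ algebras $LT(\xi)\to L\bS\times LR$, which is an equivalence on underlying spectra.
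\end{proof}

\begin{proof}[Proof of Theorem \ref{zerothspacetheorem}]
Take $B=BF$ and identify $\D$ with the $\infty$-category of based $F$-spaces. Then $\rT$ takes $A$ to the homotopy orbit spectrum $(\Sigma^\infty A\wedge\bS)_{hF}$, where $F$ acts on both factors, and its right adjoint is $\Omega^\infty_F$. Let $\overline T^R$ and $\theta^R$ be the right adjoints of $\overline T$ and $\theta$. Passing to right adjoints in $L\rT\simeq\overline T\lambda$ and in $\overline T\theta\simeq L$, we obtain natural equivalences
\[
\Omega^\infty_FY\simeq\iota\overline T^RY,\qquad\theta^R\overline T^RY\simeq Y
\]
for $L$-local $Y$. Since $\lambda\iota$ is equivalent to the identity, the functor $\Phi=\theta^R\lambda$ satisfies $\Phi(\Omega^\infty_FY)\simeq Y$.
\end{proof}

\end{document}
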